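\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\CP}{{\mathbb C}\!\operatorname{P}^1}
\newcommand{\Teich}{\operatorname{Teich}}

\begin{document}

\title[Chebyshev polynomials and Teichm\"uller curves]{Chebyshev polynomials and Teichm\"uller curves:\\ the Veech-Ward-Bouw-M\"oller curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Veech-Ward-Bouw-M\"oller curve $\T(n,m)$ is a Teichm\"uller curve, for all $n,m\geq 2$ with $nm\geq 6$. It is traced out by the Chebyshev curves $T_n(x)=t\,T_m(y)$, divided by an involution when $n$ and $m$ are both even, and it is generated by the form $dx/T_m'(y)$.

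This form has no zeros in the affine plane, and it is the trace of a form lying in a two dimensional eigenspace of relative cohomology. The theorem follows from these two observations and period coordinates.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

A nonzero holomorphic one form on a compact Riemann surface of genus $g$ defines a flat structure, whose affine deformations sweep out a \emph{Teichm\"uller disc} in Teichm\"uller space. Occasionally this disc covers an algebraic curve in the moduli space $\M_g$. That curve is then isometrically immersed, and is called the \emph{Teichm\"uller curve} generated by the form. We are concerned with the examples $\T(n,m)$ of Bouw and M\"oller \cite{BM}, which include those of Veech \cite{V1} and Ward \cite{Wa}.

\textbf{The Veech-Ward-Bouw-M\"oller curves.} We use Wright's definition \cite[Sections 2 and 3]{W1}. Fix $n,m\geq 2$ with $nm\geq 6$, so that $\frac1n+\frac1m<1$. For $\lambda\neq 0,1$, let $S_\lambda$ be the abelian cover of $\CP$ with function field $\bC(z,w_1,w_2)$, where
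\begin{align*}
w_1^{2nm}&=z^{nm-n-m} (z-1)^{nm+n-m} (z-\lambda)^{nm+n+m},\\
w_2^{2nm}&=z^{nm+n-m} (z-1)^{nm-n-m} (z-\lambda)^{nm-n+m}.
\end{align*}
The \emph{pillowcase group} is the Klein four group generated by the M\"obius involutions
$$\sigma_2:\ 0\leftrightarrow 1,\ \lambda\leftrightarrow\infty\qquad\text{and}\qquad \sigma_4:\ 0\leftrightarrow\infty,\ 1\leftrightarrow\lambda.$$
Call a lift of this group to $S_\lambda$ \emph{admissible} if the lifts of $\sigma_2$ and $\sigma_4$ both have fixed points. After a finite base change, choose an admissible lift continuously in $\lambda$ and divide $S_\lambda$ by it. Then $\T(n,m)$ is the normalization of the Zariski closure in $\M_g$ of the set of these quotients, with the orbifold structure inherited from $\M_g$. Our goal is the following theorem of \cite{BM, W1}.

\begin{thm}\label{T:main}
$\T(n,m)$ is a Teichm\"uller curve for all $n,m\geq 2$ with $nm\geq 6$.
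\end{thm}

\textbf{The Chebyshev pencil.} Let $T_k$ be the polynomial defined by $T_k(u+u^{-1})=u^k+u^{-k}$. For $t\in B=\bC\setminus\{0,\pm1\}$, consider the affine curve and the one form
$$C_t:\quad T_n(x)=t\,T_m(y),\qquad\qquad \omega_t=\frac{dx}{T_m'(y)}.$$
If $n$ or $m$ is odd, let $X_t$ be the smooth compactification of $C_t$. If both are even, first divide $C_t$ by $(x,y)\mapsto(-x,-y)$, which preserves $\omega_t$, and then compactify.

\begin{thm}\label{T:pencil}
The closure of $\{X_t: t\in B\}$ in $\M_g$ is an irreducible algebraic curve $V$. Its normalization is a Teichm\"uller curve, generated by $(X_t,\omega_t)$ for every $t\in B$.
\end{thm}

\begin{prop}\label{P:same}
Let $t\in B$ and $\lambda=1-t^2$. Then $S_\lambda$ has an admissible lift, continuous in $t$, with quotient $X_t$. Every admissible lift has quotient $X_t$ or $X_{-t}$.
\end{prop}

These are proved in Sections \ref{S:iso} and \ref{S:lift} respectively.

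\begin{proof}[\textbf{\emph{Proof of Theorem \ref{T:main}}}]
Whichever admissible lifts are chosen, the quotients lie on $V$ and include $X_t$ or $X_{-t}$ for every $t$. The nonconstant algebraic map $t\mapsto X_t$ has finite fibers, so the quotients form an infinite set. Its Zariski closure is therefore $V$.
\end{proof}

\textbf{Notes and references.} Bouw and M\"oller proved Theorem \ref{T:main} with a criterion involving maximal Higgs bundles. Wright replaced that criterion by Schwarz triangle mappings, an analysis of degenerate fibers, and the theorems of Torelli and Royden. Hooper \cite{H} constructed lattice surfaces directly from polygons and found their Veech groups, which we do not compute. His surfaces are matched with $\T(n,m)$ in \cite{W1} by comparing generators, a step which relies on Theorem \ref{T:main}. See \cite{Mc2} for a survey.

The closest earlier proof is Apisa's \cite{A}. It builds on work of McMullen-Mukamel-Wright \cite[Theorem 5.1]{MMW} and on ideas he credits to Delecroix, R\"uth and Wright; see also \cite{EMMW}. We take our strategy from these papers: use a Galois cover to confine the relative periods of a form to a small subspace defined over the reals. The delicate point in this strategy is to exclude zeros away from the marked points, since their periods would be uncontrolled. Apisa obtains the Bouw-M\"oller family from a general theorem on Hurwitz spaces \cite[Theorem 1.2]{A}. Its hypotheses involve the multiplicities of all characters in cohomology, a count of zeros against the genus, and an inequality for character sums.

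Our contribution is to work in coordinates where none of this is needed. The form $\omega_t$ is the residue form of a smooth affine plane curve, so it has no affine zeros. Only one character is used, the genus and the orders of the zeros are never computed, and no degeneration is considered. The lifts of the pillowcase group are the inversions of two coordinates. From Teichm\"uller theory we need only the two textbook facts in Section \ref{SS:facts}.

Summing an eigenform over the pillowcase group goes back to \cite{BM}. For $n=2$, explicit equations for the family are known from Lochak \cite{L} and McMullen \cite{Mc1}, and the substitution $x=u+u^{-1}$ was used for such hyperelliptic curves by Tautz, Top and Verberkmoes \cite{TTV}. We know of no earlier proof based on the pencil for general $n$ and $m$.

\section{Key computations for the pencil}\label{S:ideas}

In this section $t\in B$ is fixed and $\lambda=1-t^2$.

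\subsection{Zeros.} Let $Z_t\subset X_t$ be the finite set of points at infinity.

\begin{lem}\label{L:zeros}
$C_t$ is smooth, and $\omega_t$ has no zeros or poles on $X_t\setminus Z_t$.
\end{lem}

\begin{proof}
The identity
\begin{equation}\label{E:deriv}
(u-u^{-1})\,T_k'(u+u^{-1})=k\,(u^k-u^{-k})
\end{equation}
shows that every critical value of $T_k$ is $\pm2$. Since $t\neq\pm1$, the functions $T_n'(x)$ and $T_m'(y)$ have no common zero on $C_t$. Where $T_m'(y)\neq0$, the function $x$ is a local coordinate and $\omega_t=dx/T_m'(y)$. Where $T_n'(x)\neq 0$, the function $y$ is a local coordinate and $\omega_t=t\,dy/T_n'(x)$.

If $n$ and $m$ are even then $T_n'(0)=T_m'(0)=0$. So the origin is not on $C_t$, and $(x,y)\mapsto(-x,-y)$ acts freely.
\end{proof}

\subsection{An abelian cover.}\label{SS:cover} Substituting $x=u+u^{-1}$ and $y=v+v^{-1}$ gives the curve
$$Y_t^\circ:\quad u^n+u^{-n}=t\,(v^m+v^{-m}),\qquad u,v\in\bC^*.$$
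The group
$$G=\{(a,b)\in(\bC^*)^2 : a^n=b^m=\pm1\},$$
of order $2nm$, acts freely on it by $(u,v)\mapsto(au,bv)$. In terms of the $G$--invariant function $z=1-t\,v^m/u^n$, the curve is given by
$$z(1-z)\,u^{2n}=z-\lambda,\qquad t\,v^m=(1-z)\,u^n.$$
Thus $z:Y_t^\circ\to\bC\setminus\{0,1,\lambda\}$ is an unbranched cover of degree $2nm$, whose fibers are the orbits of $G$. The functions
\begin{equation}\label{E:uv}
u^{2n}=\frac{z-\lambda}{z(1-z)},\qquad v^{2m}=\frac{(1-z)(z-\lambda)}{t^2z}
\end{equation}
of $z$ have orders
\begin{equation}\label{E:orders}
(-1,-1),\ (-1,1),\ (1,1),\ (1,-1)\quad\text{at}\quad z=0,\ 1,\ \lambda,\ \infty.
\end{equation}
The local monodromies are therefore $(e^{\pm\pi i/n},e^{\pm\pi i/m})$. These generate $G$, so the cover is connected. Let $Y_t$ be its compactification, and let $\Sigma_t$ be the set of points over $0,1,\lambda,\infty$.

Let $K$ be the finite group generated by $u\mapsto u^{-1}$ and $v\mapsto v^{-1}$, together with $(u,v)\mapsto(-u,-v)$ if $n$ and $m$ are both even. Then $X_t=Y_t/K$, and the quotient map $p:Y_t\to X_t$ satisfies $p^{-1}(Z_t)=\Sigma_t$. We write $p_*$ for the trace, that is, the sum over the sheets of $p$. It is defined both on holomorphic forms and on relative cohomology, where it commutes with complex conjugation.

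\subsection{An eigenform.} On $Y_t$, set
$$\eta_t=\frac{v\,du}{v^m-v^{-m}}=\frac{tm}{n}\cdot\frac{u\,dv}{u^n-u^{-n}}.$$
Pullback by $(a,b)\in G$ multiplies $\eta_t$ by $\chi(a,b)=ab^{m+1}$. The character $\chi$ is nontrivial, since $\chi(e^{2\pi i/n},1)\neq 1$.

\begin{lem}\label{L:eta}
The form $\eta_t$ is holomorphic on $Y_t$ and has no zeros outside $\Sigma_t$. Moreover $p_*\eta_t=c\,\omega_t$ for a constant $c>0$ independent of $t$. In particular $\omega_t$ is holomorphic on $X_t$.
\end{lem}

\begin{proof}
Since $t\neq\pm1$, the two denominators have no common zero on $Y_t^\circ$. As in Lemma \ref{L:zeros}, it follows that $\eta_t$ has no zeros or poles there. At a point of $\Sigma_t$ the form $du/u$ has a simple pole. If $\zeta$ is a local coordinate on $\CP$ centered at the image point, then \eqref{E:orders} gives
$$\frac{\eta_t}{du/u}=\frac{uv}{v^m-v^{-m}}=O\left(|\zeta|^{\frac12\left(1-\frac1n-\frac1m\right)}\right).$$
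So this meromorphic function vanishes at the point, and cancels the pole.

By \eqref{E:deriv}, the sum of the pullbacks of $\eta_t$ under the four maps $(u,v)\mapsto(u^{\pm1},v^{\pm1})$ is
$$\frac{(v-v^{-1})\,d(u+u^{-1})}{v^m-v^{-m}}=\frac{m\,dx}{T_m'(y)}.$$
Hence $c=m$, or $c=2m$ when $n$ and $m$ are both even.
\end{proof}

Let $E_t$ be the $\chi$--eigenspace of $G$ in $H^1(Y_t,\Sigma_t;\bC)$, and let $\rho\in K$ be the map $(u,v)\mapsto(u^{-1},v^{-1})$.

\begin{lem}\label{L:basis}
The classes $[\eta_t]$ and $[\rho^*\overline{\eta_t}]$ form a basis of $E_t$. Their traces are $c\,[\omega_t]$ and $c\,[\overline{\omega_t}]$.
\end{lem}

\begin{proof}
A Jordan curve through the four branch points cuts $\CP$ into four edges and two faces. Their lifts to $Y_t$ are freely permuted by $G$, so the relative cochain complex gives an exact sequence of $G$--modules
$$0\to H^1(Y_t,\Sigma_t;\bC)\to\bC[G]^4\to\bC[G]^2\to H^2(Y_t,\Sigma_t;\bC)\to0.$$
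The action on $H^2$ is trivial and $\chi$ is not, so $\dim E_t=4-2=2$.

We have $\rho h\rho=h^{-1}$ for all $h\in G$. Thus $\rho^*$, like complex conjugation, exchanges the $\chi$-- and $\chi^{-1}$--eigenspaces, and so $[\rho^*\overline{\eta_t}]\in E_t$. The traces are as stated because $p\circ\rho=p$. They are linearly independent because $\int\omega_t\wedge\overline{\omega_t}\neq0$, and hence so are the two classes.
\end{proof}

\section{The pencil is isometrically immersed}\label{S:iso}

\subsection{Two standard facts.}\label{SS:facts} Let $\phi\neq0$ be a holomorphic one form on a compact Riemann surface $M$ of genus $g$. Its local primitives $w$ are called flat charts.

\textbf{Teichm\"uller discs.} For $|\mu|<1$, the charts $w+\mu\overline w$ define a point of the Teichm\"uller space $\Teich_g$. By Teichm\"uller's theorem, this gives a holomorphic isometric embedding of the hyperbolic disc in $\Teich_g$; see \cite{Hub, Mc2}. The image, which is closed, is the Teichm\"uller disc of $(M,\phi)$.

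\textbf{Period coordinates.} Let $(M_t,\phi_t)$ be a holomorphic family of such pairs over a disc centered at $s$. Let $P_t\subset M_t$ be a nonempty set of distinct, holomorphically varying marked points which contains all the zeros of $\phi_t$. Trivialize the family $(M_t,P_t)$ topologically. If $t$ is close enough to $s$ and
$$[\phi_t]=\alpha\,[\phi_s]+\beta\,[\overline{\phi_s}]\quad\text{in }H^1(M_s,P_s;\bC),$$
then the trivialization $M_s\to M_t$ is isotopic, relative to the marked points, to a map given in flat charts by $w\mapsto\alpha w+\beta\overline w$.

This is the local injectivity of period coordinates on a stratum \cite{V2}, \cite[Section 1]{W2}. (The family stays in one stratum, since the orders of $\phi_t$ at the marked points are upper semicontinuous and have sum $2g-2$.) Concretely, a triangulation of $M_s$ by saddle connections persists on $M_t$, and each triangle is determined by the periods of its edges.

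\subsection{Varying the parameter.} As $t$ varies in $B$, the branched covers $(Y_t,\Sigma_t)$ form a smooth algebraic family of pointed curves, and so do their quotients $(X_t,Z_t)$.

\begin{prop}\label{P:local}
For each $s\in B$, the map $t\mapsto X_t$ sends a neighborhood of $s$ nonconstantly into the Teichm\"uller disc of $(X_s,\omega_s)$.
\end{prop}

\begin{proof}
Trivialize both families near $s$. On relative cohomology, the action of $G$ and the trace $p_*$ are given by integer matrices which depend continuously on $t$, and so are constant. Thus $[\eta_t]\in E_s$, and Lemma \ref{L:basis} lets us write
$$[\eta_t]=\alpha(t)\,[\eta_s]+\beta(t)\,[\rho^*\overline{\eta_s}],$$
with $\alpha,\beta$ continuous, $\alpha(s)=1$ and $\beta(s)=0$. Taking traces,
$$[\omega_t]=\alpha(t)\,[\omega_s]+\beta(t)\,[\overline{\omega_s}]\quad\text{in }H^1(X_s,Z_s;\bC).$$
All zeros of $\omega_t$ lie in $Z_t$, by Lemma \ref{L:zeros}. So period coordinates show that $X_t$ is the point $\mu=\beta(t)/\alpha(t)$ of the Teichm\"uller disc.

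To see that $\mu$ is not constant, suppose that $\beta(t)=0$ for some $t$ near $s$. Then $[\eta_t]=\alpha(t)[\eta_s]$, and period coordinates give a biholomorphism $Y_s\to Y_t$ respecting the labels of the marked points. The function $z$ is determined by the marked surface: its divisor is a fixed combination of marked points, and it equals $1$ at certain other marked points. Its value $\lambda$ at the remaining marked points is therefore the same on both surfaces. Hence $t^2=s^2$, and $t=s$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem \ref{T:pencil}}}]
The map $t\mapsto X_t$ from $B$ to $\M_g$ is algebraic and nonconstant, so the closure $V$ of its image is an irreducible algebraic curve. Let $\M_g'$ be a finite manifold cover of $\M_g$, say that of level three. Let $V'\subset\M_g'$ and $\widetilde V\subset\Teich_g$ be the preimages of $V$.

Fix $s\in B$, and let $\Delta$ be the Teichm\"uller disc of $(X_s,\omega_s)$. By Proposition \ref{P:local}, the one dimensional analytic set $\widetilde V$ contains a nonempty open subset of $\Delta$. Hence $\Delta$ is an irreducible component of $\widetilde V$. The unbranched covering $\widetilde V\to V'$ induces an unbranched covering of normalizations, so $\Delta$ is the universal cover of a component of the normalization of $V'$. The hyperbolic metric of this algebraic curve therefore agrees with the Teichm\"uller metric. Thus the normalization of $V$, as an orbifold, is the Teichm\"uller curve generated by $(X_s,\omega_s)$.
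\end{proof}

\section{Lifting the pillowcase group}\label{S:lift}

It remains to match the pencil with the definition of $\T(n,m)$.

\begin{proof}[\textbf{\emph{Proof of Proposition \ref{P:same}}}]
On $Y_t$ put $r=z(1-z)u^n$, so that $r^2=z(1-z)(z-\lambda)$. Raising to the power $2nm$ and using \eqref{E:uv} shows that, up to constant factors, we may take
$$w_1=ruv,\qquad w_2=ruv^{-1}.$$
Hence $S_\lambda=Y_t/N$, where $N\subset G$ is the subgroup fixing both functions. It is defined by $a^{n+1}b=a^{n+1}b^{-1}=1$. Since $a^n=\pm1$, this forces $a,b\in\{\pm1\}$, and the only candidate other than the identity is $(-1,(-1)^{n+1})$. This element lies in $G$ exactly when $n$ and $m$ are both even. So $N=\{\pm(1,1)\}$ in that case, and $N$ is trivial otherwise.

The commuting involutions $v\mapsto v^{-1}$ and $u\mapsto u^{-1}$ normalize $G$ and $N$, so they act on $\CP$ and on $S_\lambda$. By \eqref{E:orders} they induce $\sigma_2$ and $\sigma_4$. They have fixed points, where $v=1$ and $u=1$ respectively. They therefore give an admissible lift, with quotient $Y_t/K=X_t$.

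Now take any admissible lift. The lift of $\sigma_2$ is induced by a map $(u,v)\mapsto(au,b/v)$ with $(a,b)\in G$. After multiplying by an element of $N$, we may assume that this map has a fixed point on $Y_t$. The fixed point lies in $Y_t^\circ$, because $\sigma_2$ moves all four branch points. Thus $a=1$ and $b^m=1$. In the same way, the lift of $\sigma_4$ is induced by $(u,v)\mapsto(a'/u,v)$ with $(a')^n=1$. In the coordinates $u/\sqrt{a'}$ and $v/\sqrt b$, these two maps are the standard inversions, $N$ is unchanged, and the equation of the curve is that of $Y_t$ or $Y_{-t}$. The quotient is accordingly $X_t$ or $X_{-t}$.
\end{proof}

\section{Covering relations}\label{S:rels}

The pencil also makes explicit the coverings discovered by Wright \cite[Theorem 1.1]{W1}. We record them for the surfaces $X_t=X_t(n,m)$, which account for all but finitely many points of $\T(n,m)$.

\begin{prop}
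Let $n=kn'$ and $m=lm'$, with $n',m'\geq2$ and $n'm'\geq 6$. If $n$ and $m$ are both even, assume that $k+l$ is even. Then $(x,y)\mapsto(T_k(x),T_l(y))$ induces a branched covering $X_t(n,m)\to X_t(n',m')$ for every $t\in B$.
\end{prop}

\begin{proof}
Since $T_n=T_{n'}\circ T_k$ and $T_m=T_{m'}\circ T_l$, the formula defines a nonconstant map between the affine curves. This suffices unless $n$ and $m$ are both even. In that case we use $T_k(-x)=(-1)^kT_k(x)$. If $k$ and $l$ are even, the map is invariant under $(x,y)\mapsto(-x,-y)$. If they are odd, then $n'$ and $m'$ are even and the map commutes with this involution. Either way it descends.
\end{proof}

\end{document}
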